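\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{fullpage}
\usepackage{microtype}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
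\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tors}{\operatorname{tors}}

\title{Uniform torsion bounds with the optimal exponent for CM abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $g$-dimensional abelian variety with complex multiplication over a number field $F$ of degree $d$. Ratazzi found the least exponent $\gamma(A)$ for which $\#A(F)[\tors]\ll d^{\gamma(A)+\epsilon}$, with a constant depending on $A$. We show that the constant can be taken to depend only on $g$ and $\epsilon$ when $g\le 5$, and in every dimension when the CM field has the largest possible Galois group. The remaining cases are reduced to a standard conjecture on class groups. We also determine the upper order of the torsion of geometrically simple CM abelian varieties of dimension $2$, $3$ and $4$. It is, respectively,
\[ d^{4/3}(\log\log d)^{5/3},\qquad d^{3/2}(\log\log d)^{2},\qquad d^{2}(\log\log d)^{13/6}. \]
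In dimension $5$ the exponent is $5/3$, and the factor $d^\epsilon$ cannot be replaced by a power of $\log d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $F$ of degree $d$. It is conjectured that $\#A(F)[\tors]$ is bounded in terms of $g$ and $d$. Merel \cite{merel} proved this for $g=1$, and Silverberg \cite{silverberg88} proved it in every dimension when $A$ has complex multiplication (CM) over $\Qbar$. For CM elliptic curves the true rate of growth is known: by results of Breuer \cite{breuer} and of Clark and Pollack \cite{CP}, the largest torsion subgroup in degree $d$ has upper order $d\log\log d$.

For CM abelian varieties of higher dimension there are two kinds of estimates. Those of the first kind are uniform in $A$. Silverberg's bounds, sharpened by Gaudron and R\'emond \cite{GR}, show that each point of $A(F)[\tors]$ has order $O_{g,\epsilon}(d^{1+\epsilon})$, so that the group has order $O_{g,\epsilon}(d^{2g+\epsilon})$. Powers of an elliptic curve show that no exponent below $g$ can serve for all $A$ at once.

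Estimates of the second kind have the correct exponent for a fixed $A$. Let $T$ be the Mumford--Tate torus of $A$, and let $\chi_\sigma$, for $\sigma\in\Sigma$, be the distinct characters through which $T$ acts on $H_1(A(\C),\C)$. For $W\subset\Sigma$, write $X_W$ for the group generated by the $\chi_\sigma$ with $\sigma\in W$, and $m(W)$ for the sum of their multiplicities. Put
\begin{equation}\label{eq:gamma}
\gamma(A)=\max_{\emptyset\ne W\subset\Sigma}\frac{m(W)}{\rank X_W}.
\end{equation}
The following theorem builds on work of Ribet \cite{ribet}.

\begin{thm}[Ratazzi \cite{ratazzi}]\label{thm:ratazzi}
Let $A$ be a CM abelian variety over a number field $F_0$. For all finite extensions $F/F_0$ we have $\#A(F)[\tors]\ll_{A,\epsilon}[F:\Q]^{\gamma(A)+\epsilon}$. No smaller number can replace $\gamma(A)$.
\end{thm}

The exponent $\gamma(A)$ is usually far below $g$. Say that $A$ is of \emph{Weyl type} if it is geometrically simple and the Galois closure of its CM field has the largest possible degree, $2^gg!$. Then $\gamma(A)=2g/(g+1)<2$. One would like a bound of both kinds at once.

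\begin{question}\label{ques}
Does every $g$-dimensional CM abelian variety $A$ over a number field $F$ of degree $d$ satisfy
\begin{equation}\label{eq:uniform}
\#A(F)[\tors]\ll_{g,\epsilon} d^{\gamma(A)+\epsilon}\,?
\end{equation}
\end{question}

The Galois conjugates of the Hodge cocharacter always generate a subgroup of finite index in the cocharacter lattice of $T$. We call $A$ \emph{saturated} if this index is $1$. Varieties of Weyl type are saturated, and so are all CM abelian varieties of dimension at most $3$. In general the index brings in torsion in class groups, about which the following is expected (see \cite{EV,zhang}).

\begin{conj}\label{conj:class}
Fix positive integers $k$ and $\ell$. Every number field $L$ of degree $k$ and discriminant $\Delta_L$ satisfies $\#\Cl_L[\ell]\ll_{k,\ell,\epsilon}|\Delta_L|^{\epsilon}$.
\end{conj}

\begin{thm}[Uniform Exponent Theorem]\label{thm:main}
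The bound \eqref{eq:uniform} holds
\begin{enumerate}
\item for every CM abelian variety of dimension $g\le5$;
\item for every saturated CM abelian variety, of any dimension;
\item for every CM abelian variety, if Conjecture \ref{conj:class} is true.
\end{enumerate}
\end{thm}

\noindent Nothing is assumed about the polarization, the endomorphism order, or the field of definition of the endomorphisms. Parts (1) and (2) are unconditional. We do not have an unconditional answer to Question \ref{ques} for all $A$ once $g\ge 6$; see Remark \ref{rem:six}.

The difficulty lies at the primes that ramify in the CM field. At unramified primes, division fields are well understood through \cite{ribet,ratazzi} and the explicit results of Lombardo \cite{lombardo}. For a fixed $A$ the ramified primes only affect the constant. When $A$ varies they can be arbitrarily large, and the local estimate behind Theorem \ref{thm:ratazzi} is false for them. For instance, if $\sqrt{-p}$ is a central endomorphism, then its kernel has order $p^g$, while the division field that it generates has relative degree $O_g(p)$. We show that this loss is always covered by the class number of $T$. The shortfall at $p$ is at most the square root of the $p$-part of the conductor of $T$, which is what $p$ contributes to the class number. For elliptic curves in odd degree, the combined effect of the class number and a ramified prime was computed exactly in \cite{BP}.

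We next remove the $\epsilon$. Call $A$ \emph{strict} if the maximum in \eqref{eq:gamma} is attained only at $W=\Sigma$. Varieties of Weyl type with $g\ge2$ are strict. Let $G$ be the Galois group of the splitting field of $T$, let $X$ be the character lattice of $T$, and put
\[ \kappa(A)=\frac{1}{\#G}\sum_{\tau\in G}\max\{0,\tr(\tau\mid X)\}. \]

\begin{thm}[Sharp form of the bound]\label{thm:sharp}
Let $A$ be a strict, saturated CM abelian variety of dimension $g$ over a number field $F$ of degree $d\ge3$. Then
\[ \#A(F)[\tors]\ll_g \left(d\,(\log\log d)^{\kappa(A)}\right)^{\gamma(A)}. \]
For each such $A$, the reverse inequality holds, with a constant depending on $A$, along a sequence of extensions of $F$ whose degrees tend to infinity.
\end{thm}

Finally, let $\Tt_g(d)$ be the largest order of the torsion subgroup of a geometrically simple $g$-dimensional CM abelian variety over a number field of degree $d$. To our knowledge, its upper order has so far been determined only for $g=1$.

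\begin{thm}[Upper order of $\Tt_g(d)$]\label{thm:upper}\mbox{ }
\begin{enumerate}
\item Each of
\[ \limsup_{d\to\infty}\frac{\Tt_2(d)}{d^{4/3}(\log\log d)^{5/3}},\qquad \limsup_{d\to\infty}\frac{\Tt_3(d)}{d^{3/2}(\log\log d)^{2}},\qquad \limsup_{d\to\infty}\frac{\Tt_4(d)}{d^{2}(\log\log d)^{13/6}} \]
is positive and finite.
\item We have $\Tt_5(d)\ll_\epsilon d^{5/3+\epsilon}$. On the other hand, there is a constant $c_0>0$ such that $\Tt_5(d)>d^{5/3}\exp(c_0\log d/\log\log d)$ for infinitely many $d$.
\end{enumerate}
\end{thm}

From now on, implied constants and the letter $C$ may depend on $g$. Any other dependence is shown by a subscript. We use Siegel's theorem and make no claim of effectivity. We write $\omega(N)$ for the number of distinct prime factors of $N$.

\section{From torsion points to class groups of tori}

\subsection{Background}
We regard $\Qbar$ as a subfield of $\C$. Over $\Qbar$, the variety $A$ is isogenous to a product $\prod_iA_i^{m_i}$, with the $A_i$ simple and pairwise nonisogenous. Let $(E_i,\Phi_i)$ be the CM type of $A_i$. Then $E=\prod_iE_i$ is the center of $\End(A_{\Qbar})\otimes\Q$, and $V=H_1(A(\C),\Q)$ is isomorphic to $\bigoplus_iE_i^{m_i}$. Put $\Sigma=\Hom(E,\Qbar)$ and $\Phi=\bigcup_i\Phi_i$, and set $m_\sigma=m_i$ when $\sigma$ factors through $E_i$. Let $L$ be the field generated by all the $\sigma(E)$, let $G=\Gal(L/\Q)$, and let $c\in G$ be complex conjugation.

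The cocharacter lattice of $\Res_{E/\Q}\Gm$ is $\Z^\Sigma$. Let $\mu\in\Z^\Sigma$ be the indicator function of $\Phi$, and let $w=\mu+c\mu=(1,\dots,1)$. Define
\[ Y_0=\Z[G]\mu,\qquad Y=(Y_0\otimes\Q)\cap\Z^\Sigma,\qquad Y_1=\{y\in\Z^\Sigma: y+cy\in\Z w\}, \]
so that $Y_0\subset Y\subset Y_1$. The Mumford--Tate torus $T$ is the subtorus with cocharacter lattice $Y$. We put $M=Y/Y_0$; thus $A$ is saturated exactly when $M=0$. We also write $n=\dim T\le g+1$ and $\gamma=\gamma(A)$.

The character $\chi_\sigma\in X=\Hom(Y,\Z)$ is the coordinate function at $\sigma$. These characters generate $X$. They are pairwise distinct, because $E$ is the center of the commutant of $T$ on $V$. Hence $G$ acts faithfully on $X$, and the primes that ramify in $L$ are those dividing the Artin conductor $f=\prod_pf_p$ of $X\otimes\Q$.

For given $g$ there are only finitely many possibilities for the data $(G,\Sigma,\Phi,(m_\sigma))$. So any quantity that depends only on these data, such as $\#G$ or $\#M$, is $O(1)$.

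Let $\A_L$ be the adele ring of $L$, and let $\A_f$ be the ring of finite adeles of $\Q$. We have $T(\A_L)=Y\otimes\A_L^\times$. Let $\mathrm{N}\colon T(\A_L)\to T(\A_f)$ be the norm from $L$ to $\Q$, followed by projection to the finite part. The reflex norm is
\[ N_\Phi\colon\A_L^\times\to T(\A_f),\qquad N_\Phi(s)=\mathrm{N}(\mu\otimes s). \]
The maximal compact subgroup of $T(\A_f)$ is $K=T(\A_f)\cap\widehat{\OO}_E^\times$. For an ideal $I=\prod_iI_i$ of finite index in $\OO_E$, put
\[ \|I\|=\prod_i[\OO_{E_i}:I_i]^{m_i},\qquad K(I)=\{t\in K:t\equiv1\bmod I\},\qquad \Cl_T(I)=T(\A_f)/T(\Q)K(I). \]
The class group of $T$ is $\Cl_T=\Cl_T(\OO_E)$, and we write $h_T$ for its order. An element $u$ of $T(\Q)\cap K$ is a unit with $u\bar u=1$, and so is a root of unity. Hence $\#(T(\Q)\cap K)\ll1$, and
\begin{equation}\label{eq:ray}
\#\Cl_T(I)\gg h_T\,[K:K(I)].
\end{equation}

We need three known results.

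\begin{prop}\label{prop:CM}
There is an extension $F'/F$, with $L\subset F'$ and $[F':F]\ll1$, such that $\Gal(\Qbar/F')$ acts on $V\otimes\A_f$ through a homomorphism $\rho$ with values in $K$. Moreover, there is a homomorphism $\alpha\colon\A_{F'}^\times\to T(\Q)$ with open kernel such that
\[ \rho([s])=\alpha(s)\,N_\Phi(N_{F'/L}s)^{-1}\qquad(s\in\A_{F'}^\times), \]
where $[s]$ is the suitably normalized Artin symbol.
\end{prop}

\begin{proof}
Start with $F'=L\cdot F(A[3])$, over which all endomorphisms of $A$ are defined \cite{silverberg92}. The main theorem of complex multiplication \cite[Theorems 10 and 11]{ST}, applied to each $A_i$, gives the displayed formula with $\alpha(s)\in E^\times$.

Let $T_1$ be the torus with cocharacter lattice $Y_1$; it is defined by $x\bar x\in\Gm$. By the Weil pairing, $\rho$ takes values in $T_1(\A_f)$, and so $\alpha$ takes values in $T_1(\Q)$. Thus the image of $\rho$ in $(T_1/T)(\A_f)$ is a compact subgroup of $(T_1/T)(\Q)$. The latter group is discrete, since $(T_1/T)(\R)$ is compact. So the image is finite. It has order $O(1)$, because $T_1/T$ splits over $L$. After a further extension of bounded degree, $\rho$ takes values in $T(\A_f)$, hence in $K$, and $\alpha$ takes values in $T(\Q)$.
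\end{proof}

\begin{prop}[Tsimerman]\label{prop:BS}
We have $h_T\gg_\epsilon f^{1/2-\epsilon}$.
\end{prop}

\begin{proof}
The Brauer--Siegel theorem for tori \cite{tsimerman} states that, for tori over $\Q$ of fixed dimension, the product of the class number and the regulator is $f^{1/2+o(1)}$. Here the unit group $T(\Q)\cap K$ is finite, so the regulator plays no role.
\end{proof}

\begin{prop}[Tate--Nakayama]\label{prop:TN}
The subgroup $T(\Q)\,\mathrm{N}(T(\A_L))$ has index $O(1)$ in $T(\A_f)$.
\end{prop}

\begin{proof}
The quotient of $T(\A_\Q)$ by $T(\Q)$ and the norms from $T(\A_L)$ embeds in $\widehat H^0(G,Y\otimes(\A_L^\times/L^\times))$. By \cite{nakayama}, this group is isomorphic to the finite group $\widehat H^{-2}(G,Y)$.
\end{proof}

\subsection{Non-maximal orders}
The ring $\OO_E$ need not act on $A$. The next lemma nevertheless replaces the torsion subgroup by an ideal of $\OO_E$. For elliptic curves, compare the Isogeny Torsion Theorem of Bourdon and Clark \cite{BC}.

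\begin{lemma}\label{lem:ideal}
There is an ideal $I$ of finite index in $\OO_E$ such that $\rho$ takes values in $K(I)$ and $\#A(F)[\tors]\ll\|I\|$.
\end{lemma}

\begin{proof}
Let $H=A(F)[\tors]$. For each prime $p$, let $J_p$ be the $\Z_p$-submodule of $\OO_E\otimes\Z_p$ spanned by $\#H$ and the elements $t_p-1$, for $t$ in the image of $\rho$. Let $I_p$ be the ideal generated by $J_p$. It is the unit ideal when $p\nmid\#H$. So the $I_p$ define an ideal $I$, and $\rho$ takes values in $K(I)$.

Each $\beta\in J_p$ preserves the Tate module of $A$ at $p$ and kills $H[p^\infty]$. If $\beta$ is invertible in $E\otimes\Q_p$, it follows that
\[ \#H[p^\infty]\le|\det(\beta\mid V\otimes\Q_p)|_p^{-1}=\|(\beta)\|. \]
There are at most $2g$ primes $\pp$ of $E$ above $p$. For each of them, the $\beta\in J_p$ with $v_\pp(\beta)>v_\pp(I)$ form a subgroup of index at least $p$. If $p>2g$, these subgroups do not cover $J_p$. Then some $\beta\in J_p$ generates $I_p$, and $\#H[p^\infty]\le\|I_p\|$.

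If $p\le2g$, let $p^a$ be the least power of $p$ exceeding $2g$. The $\beta$ with $v_\pp(\beta)\ge v_\pp(p^aI)$ form a subgroup of index at least $p^a$, and again these subgroups do not cover $J_p$. This gives $\#H[p^\infty]\le p^{2ga}\|I_p\|$. Now multiply over $p$.
\end{proof}

\subsection{A lower bound for the degree}
Let
\[ \Theta=\#(M\otimes\Cl_L)_G, \]
where the subscript denotes coinvariants. The role of the module $M$ in the cokernel of the reflex norm is familiar from work on Galois orbits of special points \cite{CU,tsimerman,UY}.

\begin{prop}\label{prop:degree}
Let $I$ be as in Lemma \ref{lem:ideal}. Then
\[ h_T\,[K:K(I)]\ll d\,\Theta\,C^{\omega(\|I\|)}. \]
If $A$ is saturated, then $h_T\,[K:K(I)]\ll d$.
\end{prop}

\begin{proof}
The reflex norm induces a homomorphism $\A_L^\times\to\Cl_T(I)$ that kills $L^\times$. It also kills $N_{F'/L}\A_{F'}^\times$, by Proposition \ref{prop:CM} and Lemma \ref{lem:ideal}. By class field theory, its image has order at most $[F':L]\ll d$. In view of \eqref{eq:ray}, it remains to bound its cokernel $Q(I)$.

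By Proposition \ref{prop:TN}, the image of $\mathrm{N}(Y\otimes\A_L^\times)$ has bounded index in $Q(I)$. Since $\mathrm{N}(\tau\mu\otimes s)=N_\Phi(\tau^{-1}s)$ for $\tau\in G$, this image is a quotient of $(M\otimes\A_L^\times)_G$. So $\#Q(I)\ll1$ when $M=0$, and in every case $Q(I)$ has bounded exponent.

The map $\mathrm{N}$ sends $Y\otimes L^\times$ into $T(\Q)$, sends $Y\otimes\widehat\OO_L^\times$ into $K$, and kills the archimedean components. So in the case of the unit ideal the image above is a quotient of $(M\otimes\Cl_L)_G$, and $\#Q(\OO_E)\ll\Theta$. The kernel of $Q(I)\to Q(\OO_E)$ is a quotient of $K/K(I)\subset(\OO_E/I)^\times$, and therefore needs only $O(\omega(\|I\|))$ generators. Having bounded exponent, it has order at most $C^{\omega(\|I\|)}$.
\end{proof}

\section{The index at a single prime}

In this section $I$ is any ideal of finite index in $\OO_E$. We have $[K:K(I)]=\prod_pi_p$, where $i_p=[K_p:K_p(I)]$ is the index of the components at $p$. Our aim is to compare $i_p$ with $\|I_p\|^{1/\gamma}$.

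Fix a prime of $L$ above $p$. Let $D\subset G$ be its decomposition group, $e$ its ramification index, $L_p$ the completion, and $\OO$ the ring of integers of $L_p$. Normalize the valuation $v$ by $v(p)=1$, and put $r_\sigma=v(\sigma(I))\in\frac1e\Z_{\ge0}$. Then
\[ K_p=\Hom_D(X,\OO^\times),\qquad K_p(I)=\{t\in K_p:v(t(\chi_\sigma)-1)\ge r_\sigma\text{ for all }\sigma\}. \]
For real $s\ge0$, let $W_s=\{\sigma:r_\sigma>s\}$ and $X_s=X_{W_s}$. These are stable under $D$. By \eqref{eq:gamma},
\begin{equation}\label{eq:layers}
\frac{\log\|I_p\|}{\log p}=\sum_\sigma m_\sigma r_\sigma=\int_0^\infty m(W_s)\,ds\le\gamma\int_0^\infty\rank X_s\,ds.
\end{equation}

\subsection{Small primes}

\begin{lemma}\label{lem:small}
For every prime $p$, we have $f_p\ll_p1$ and $i_p\gg_p\|I_p\|^{1/\gamma}$.
\end{lemma}

\begin{proof}
The field $\Q_p$ has finitely many extensions of each degree. So, given $g$ and $p$, there are finitely many possibilities for $L_p$ together with the action of $D$ on $\Sigma$ and $X$. This proves the first claim.

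Let $\Lambda=\Hom_D(X,\OO)$. By Galois descent, $\Lambda\otimes_{\Z_p}L_p=\Hom(X,L_p)$. The exponential embeds $p^2\Lambda$ in $K_p$, and the preimage of $K_p(I)$ is
\[ \Lambda'=\{\xi\in p^2\Lambda:v(\xi(\chi_\sigma))\ge r_\sigma\text{ for all }\sigma\}. \]
Hence $i_p\ge p^{-2n}[\Lambda:\Lambda']$.

Run through $\Sigma$ in order of decreasing $r_\sigma$, keeping each $\chi_\sigma$ that is independent of those already kept. This gives a basis $\chi_{\sigma_1},\dots,\chi_{\sigma_n}$ of $X\otimes\Q$ with $\sum_jr_{\sigma_j}=\int_0^\infty\rank X_s\,ds$. Consider $\det(\xi_i(\chi_{\sigma_j}))$. If $(\xi_i)$ is a basis of $\Lambda$, this determinant is nonzero, and its valuation is $O_p(1)$ by the finiteness above. If $(\xi_i)$ is a basis of $\Lambda'$, its valuation is at least $\sum_jr_{\sigma_j}$. The two valuations differ by $v([\Lambda:\Lambda'])$, and the second claim follows from \eqref{eq:layers}.
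\end{proof}

\subsection{Large primes}
For an integer $q\ge1$ and a real $u\ge0$, let $\nu_q(u)$ be the number of rationals in $[0,u)$ whose reduced denominator is $q$. Put
\[ \delta_1(u)=\nu_1(u)-u=\lceil u\rceil-u,\qquad \delta_q(u)=\nu_q(u)+\tfrac12\varphi(q)-\varphi(q)u\quad(q\ge2). \]

\begin{lemma}\label{lem:delta}
We have $\delta_q(u)\ge0$ for all $q$ and $u$. If $3\le q\le10$, then $\delta_q(u)\ge\frac13$. If $u\in\frac12\Z$, then $\delta_1(u)+\delta_2(u)=\frac12$.
\end{lemma}

\begin{proof}
Each $\delta_q$ has period $1$, so we may assume that $0\le u<1$. Let $q\ge2$. The $\varphi(q)$ reduced fractions in $[0,1)$ are symmetric about $\frac12$, and the least of them is $\frac1q$. Hence
\[ \delta_q(u)\ge\begin{cases}
\varphi(q)(\frac12-\frac1q), & 0\le u\le\frac1q,\\
1, & \frac1q<u\le\frac12,\\
\varphi(q)/q, & \frac12<u\le1-\frac1q,\\
\varphi(q)/2, & 1-\frac1q<u<1.
\end{cases} \]
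This gives the first two claims. For the third, evaluate at $u=0$ and $u=\frac12$.
\end{proof}

Fix $p_0=p_0(g)$ so large that no prime $p>p_0$ divides $\#G$ or the order of the torsion subgroup of any $X/X_W$. For such $p$ the inertia group is cyclic. We let $\tau$ be a generator, and we let $\Fr_p\in D$ be a Frobenius element.

\begin{prop}\label{prop:local}
Let $p>p_0$. There is a real number $\lambda_p\ge0$ such that
\begin{equation}\label{eq:local}
i_p\,f_p^{1/2}\gg p^{\lambda_p}\,\|I_p\|^{1/\gamma}.
\end{equation}
Moreover:
\begin{enumerate}
\item If $\#\Sigma\le10$ and $\tau$ fixes no element of $\Sigma$, then $\lambda_p\ge\frac13$.
\item If $A$ is strict, then $\lambda_p\gg1$, unless $p\nmid f$ and $I_p=(p^r)$ for an integer $r\ge0$.
\item If $p\nmid f$ and $I_p=(p^r)$ with $r\ge1$, then $i_p=p^{rn}\det(1-p^{-1}\Fr_p\mid X)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first bound $i_p$ by means of the standard filtration of $K_p$. For $s\in\frac1e\Z_{\ge0}$, let
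\[ U^s=\{x\in\OO^\times:v(x-1)\ge s\},\qquad B_s=U^s/U^{s+1/e},\qquad K^s=\Hom_D(X,U^s). \]
Since $U^{s+1/e}$ is a pro-$p$ group and $p\nmid\#D$, we have $K^s/K^{s+1/e}=\Hom_D(X,B_s)$. An element of $K_p(I)\cap K^s$ induces a homomorphism $X\to B_s$ that is trivial on $X_s$. Therefore
\begin{equation}\label{eq:graded}
i_p\ge\prod_{s\in\frac1e\Z_{\ge0}}\frac{\#\Hom_D(X,B_s)}{\#\Hom_D(X/X_s,B_s)}.
\end{equation}

Let $a(s)$ be the number of copies of $\Q(\zeta_q)$ in the $\Q[\tau]$-module $X_s\otimes\Q$, where $q$ is the reduced denominator of $s$ and $\tau$ acts on $\Q(\zeta_q)$ as multiplication by $\zeta_q$. Suppose that $s>0$. Then $B_s$ is a line over the residue field $\F$, and $\tau$ acts on it by a root of unity of order $q$. By the choice of $p_0$, the factor at $s$ in \eqref{eq:graded} equals $\#\Hom_D(X_s,B_s)$. The $\F$-vector space $\Hom_{\langle\tau\rangle}(X_s,B_s)$ has dimension $a(s)$, and $D/\langle\tau\rangle=\Gal(\F/\F_p)$ acts on it semilinearly. So by Galois descent the factor at $s$ is $p^{a(s)}$.

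For $s=0$ we have $B_0=\F^\times$. Let $Z$ be $X$ or $X/X_0$, and put $Z'=Z/(\tau-1)Z$. Then
\[ \Hom_D(Z,\F^\times)=\Hom\big(Z'/(\Fr_p-p)Z',\overline{\F}_p^{\,\times}\big). \]
The order of this group is $\det(p-\Fr_p\mid Z'\otimes\Q)$, multiplied by a positive integer no larger than $\#Z'[\tors]$. The order is thus $\asymp p^{\rank Z'}$, and the factor at $s=0$ is $\gg p^{a(0)}$. Altogether,
\[ i_p\gg p^{\sum_sa(s)}. \]
In the situation of (3) we have $K_p(I)=K^r$, and the same computation gives the exact value $i_p=\det(p-\Fr_p\mid X)\,p^{(r-1)n}$. This proves (3).

The spaces $X_s\otimes\Q$ form a decreasing chain of $\Q[\tau]$-submodules. By choosing complements, we can write $X\otimes\Q=\bigoplus_jZ_j$ with $Z_j\cong\Q(\zeta_{q_j})$, and find $u_j\in\frac1e\Z_{\ge0}$, such that
\[ X_s\otimes\Q=\bigoplus_{j:\,u_j>s}Z_j\qquad\text{for all }s\ge0. \]
Each $q_j$ divides $e$, and the ramification is tame. Hence
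\[ \sum_sa(s)=\sum_j\nu_{q_j}(u_j),\qquad \int_0^\infty\rank X_s\,ds=\sum_j\varphi(q_j)u_j,\qquad v(f_p)=\sum_{j:\,q_j>1}\varphi(q_j). \]
It follows that \eqref{eq:local} holds with
\begin{equation}\label{eq:lambda}
\lambda_p=\sum_j\delta_{q_j}(u_j)+\int_0^\infty\Big(\rank X_s-\frac{m(W_s)}{\gamma}\Big)\,ds.
\end{equation}
Each summand is nonnegative by Lemma \ref{lem:delta}, and the integrand is nonnegative by \eqref{eq:gamma}.

To prove (1), note that each $q_j$ divides the length of a cycle of $\tau$ on $\Sigma$, so that $q_j\le10$. If some $q_j\ge3$, we are done by Lemma \ref{lem:delta}. Otherwise $e=2$. Choose $\sigma$ with $u=r_\sigma$ maximal. The characters $\chi_\sigma+\chi_{\tau\sigma}$ and $\chi_\sigma-\chi_{\tau\sigma}$ are nonzero: the first takes the value $2$ at $w$, and the second is a difference of distinct characters. They are eigenvectors of $\tau$ with eigenvalues $1$ and $-1$, and they lie in $X_s$ for all $s<u$. Since $X_u=0$, both $(1,u)$ and $(2,u)$ occur among the pairs $(q_j,u_j)$. Thus $\lambda_p\ge\delta_1(u)+\delta_2(u)=\frac12$.

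To prove (2), suppose first that the $r_\sigma$ are not all equal. Then $W_s$ is a nonempty proper subset of $\Sigma$ on an interval of length at least $1/e$. As $A$ is strict, the integral in \eqref{eq:lambda} is $\gg1$. Now suppose that every $r_\sigma$, and hence every $u_j$, equals $u$. Some $q_j$ is $1$, since $\sum_\sigma\chi_\sigma$ is nonzero and fixed by $G$. So if $u\notin\Z$, then $\lambda_p\ge\delta_1(u)\ge1/e$. If $u\in\Z$ and $p\mid f$, then some $q_j\ge2$, and $\lambda_p\ge\delta_{q_j}(0)\ge\frac12$. What remains is the excluded case.
\end{proof}

\section{The optimal exponent:\\ Proof of Theorem \ref{thm:main}}

\subsection{The module $M$ in small dimension}
We need to know that $M$ is very small when $g\le5$. Tsimerman \cite{tsimerman} used the same phenomenon to bound Galois orbits of CM points from below in small dimension.

\begin{lemma}\label{lem:det}
Let $S$ be a finite set with a fixed-point-free involution $c$. Let $\mathcal{P}$ be a nonempty $c$-stable collection of subsets of $S$, each containing exactly one element of every pair $\{\sigma,c\sigma\}$. Suppose that their indicator functions span a lattice of rank $r$ in $\Z^S$. The index of this lattice in its saturation is $1$ if $r\le4$, at most $2$ if $r=5$, and at most $3$ if $r=6$.
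\end{lemma}

\begin{proof}
Choose $\Psi=\{\sigma_1,\dots,\sigma_h\}\in\mathcal{P}$. The $y\in\Z^S$ for which $y+cy$ is constant form a saturated lattice. It is the direct sum of $\Z\mathbf{1}_\Psi$, $\Z\mathbf{1}_{c\Psi}$, and the sublattice of those $y$ that vanish at $\sigma_1$ and $c\sigma_1$. We identify the last summand with $\Z^{h-1}$ through the coordinates at $\sigma_2,\dots,\sigma_h$.

Our lattice is spanned by $\mathbf{1}_\Psi$, $\mathbf{1}_{c\Psi}$, and the differences $\mathbf{1}_{\Psi'}-\mathbf{1}_{c\Psi}$ with $\Psi'\in\mathcal{P}$ and $\sigma_1\notin\Psi'$. These differences are vectors in $\Z^{h-1}$ with entries $0$ and $1$. So the index is the greatest common divisor of the minors of size $r-2$ of a matrix of rank $r-2$ with entries $0$ and $1$. By Hadamard's bound, such a minor of size $k$ is at most $(k+1)^{(k+1)/2}2^{-k}$ in absolute value. The integer part of this number is $1,1,1,2,3$ for $k=0,1,2,3,4$.
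\end{proof}

In particular, $A$ is saturated whenever $n\le4$.

\begin{lemma}\label{lem:theta}
Suppose that $g\le5$. Then either $\Theta\ll_\epsilon f^\epsilon$, or there is a quadratic field $k\subset L$ with the following two properties:
\begin{enumerate}
\item $\Theta\ll_\epsilon|\Delta_k|^{1/3}f^\epsilon$;
\item no element of $G$ that is nontrivial on $k$ has a fixed point on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det}, we may assume that $M$ has order $\ell\in\{2,3\}$. Then $G$ acts on $M$ through a character $\eta$ with values $\pm1$. Let $k$ be the fixed field of the kernel $G'$ of this action; thus $k=\Q$ if $\ell=2$. Let $\Omega$ be the maximal extension of $\Q$ unramified at the finite primes not dividing $f$. The dual of $(M\otimes\Cl_L)_G$ embeds in $H^1(\Gal(\Omega/L),\Z/\ell\Z)^{G'}$. By inflation--restriction and class field theory,
\[ \Theta\le\#H^2(G',\Z/\ell\Z)\cdot\#\Hom(\Gal(\Omega/k),\Z/\ell\Z)\ll C^{\omega(f)}\,\#\Cl_k[\ell]. \]
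This settles the case $\ell=2$.

Let $\ell=3$. Since $c$ acts as $-1$ on $Y/\Z w$, the field $k$ is quadratic. Ellenberg and Venkatesh \cite{EV} proved that $\#\Cl_k[3]\ll_\epsilon|\Delta_k|^{1/3+\epsilon}$ for all quadratic fields. As $|\Delta_k|\ll f$, we obtain (1).

For (2), Lemma \ref{lem:det} forces $n=6$. So $\#\Sigma=10$ and $Y=Y_1$. The quotient map $\psi\colon Y_1\to M\cong\F_3$ kills $w$, and so has a unique expression
\[ \psi(y)=\sum_\sigma b_\sigma y_\sigma,\qquad b_\sigma\in\F_3,\quad b_{c\sigma}=-b_\sigma. \]
By uniqueness, $b_{\tau\sigma}=\eta(\tau)b_\sigma$ for all $\tau\in G$. It is therefore enough to show that no $b_\sigma$ vanishes. Suppose that $b_\sigma=0$, and delete the coordinates $\sigma$ and $c\sigma$. The image of $Y_1$ is a saturated lattice of rank $5$ on which $\psi$ is still defined and nonzero. The image of $Y_0$ has finite index in it and is killed by $\psi$. So this index is a multiple of $3$, contrary to Lemma \ref{lem:det}.
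\end{proof}

\subsection{Proof of the Uniform Exponent Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I$ be as in Lemma \ref{lem:ideal}. Since $\gamma$ takes only finitely many values for each $g$, it suffices to prove that
\begin{equation}\label{eq:goal}
d\gg_\epsilon\|I\|^{1/\gamma-C\epsilon}
\end{equation}
for all small $\epsilon>0$. Write $f=f'f''$, where $f'$ is the product of the $f_p$ with $p$ dividing $\|I\|$. As $f_p\le p^n$ for $p>p_0$, we have $f'\ll\|I\|^n$. Let
\[ R=\prod_{p\,\mid\,\|I\|,\ p>p_0}p^{\lambda_p}\ge1. \]
Multiplying the estimates of Lemma \ref{lem:small} and Proposition \ref{prop:local} over the primes dividing $\|I\|$ gives
\[ [K:K(I)]\gg C^{-\omega(\|I\|)}\,R\,(f')^{-1/2}\,\|I\|^{1/\gamma}. \]
We insert this in Proposition \ref{prop:degree}, and use Proposition \ref{prop:BS} and the bound $C^{\omega(N)}\ll_\epsilon N^\epsilon$. The result is
\begin{equation}\label{eq:master}
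d\,\Theta\gg_\epsilon R\,(f'')^{1/2}f^{-\epsilon}\,\|I\|^{1/\gamma-\epsilon}.
\end{equation}
We claim that in each case of the theorem,
\begin{equation}\label{eq:claim}
\Theta\ll_\epsilon R\,(f'')^{1/3}f^\epsilon.
\end{equation}
Granting this, \eqref{eq:master} gives $d\gg_\epsilon(f'')^{1/6-2\epsilon}(f')^{-2\epsilon}\|I\|^{1/\gamma-\epsilon}$, and \eqref{eq:goal} follows.

If $A$ is saturated, then $\Theta=1$, and \eqref{eq:claim} is clear. For general $A$, put $\ell=\#M$. Then $\Theta\le(\#\Cl_L[\ell])^n$. Also $|\Delta_L|\ll f^{\#G}$, since only primes dividing $f$ ramify in $L$. So Conjecture \ref{conj:class} implies that $\Theta\ll_\epsilon f^\epsilon$.

Finally, let $g\le5$. We may assume that we are in the second alternative of Lemma \ref{lem:theta}. Let $p>p_0$ ramify in $k$. A generator of the inertia group at $p$ is nontrivial on $k$, and so has no fixed point on $\Sigma$. If $p$ divides $\|I\|$, then $\lambda_p\ge\frac13$ by Proposition \ref{prop:local}(1). If not, then $p\mid f''$. Hence $|\Delta_k|^{1/3}\ll R\,(f'')^{1/3}$, and \eqref{eq:claim} follows from Lemma \ref{lem:theta}(1).
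\end{proof}

\begin{remark}\label{rem:six}
\textup{A new obstacle appears in dimension six. Let $E$ be the compositum of a totally real cubic field and a cyclic quartic CM field $k$, and identify $\Gal(k/\Q)$ with $\F_5^\times$. Take a CM type with $3,2,1,0$ embeddings above $1,2,3,4$, respectively. Then $Y=Y_1$. Since $3\cdot1+2\cdot2+1\cdot3\equiv0\pmod5$, the module $M$ has a quotient of order $5$ on which $G$ acts through $\Gal(k/\Q)$. To prove \eqref{eq:claim} here, one would need a strong bound for the $5$-torsion in $\Cl_k$, which we do not have.}
\end{remark}

\section{Removing the $\epsilon$:\\ Proof of Theorem \ref{thm:sharp}}

For $p\nmid f$, put $t_p=\max\{0,\tr(\Fr_p\mid X)\}$, and write $\kappa=\kappa(A)$. We need a version of Mertens' theorem that is uniform in $L$.

\begin{lemma}\label{lem:mertens}
For all $y\ge3$,
\[ \sum_{p\le y,\ p\nmid f}\frac{t_p}{p}\le\kappa\log\log y+\epsilon\log f+O_\epsilon(1). \]
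\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be a conjugacy class of $G$, and let $\pi_{\mathcal{C}}(x)$ count the unramified $p\le x$ with $\Fr_p\in\mathcal{C}$. Lagarias and Odlyzko \cite{LO} show that, for $\log x\ge10\,\#G\,(\log|\Delta_L|)^2$,
\[ \pi_{\mathcal{C}}(x)-\frac{\#\mathcal{C}}{\#G}\operatorname{Li}(x)\ll x^{\beta}+x\exp(-C^{-1}\sqrt{\log x}). \]
Here $\beta$ is the exceptional zero of $\zeta_L$, and the term $x^\beta$ is omitted if there is none. By Stark \cite{stark}, such a zero belongs to a quadratic subfield of $L$. So Siegel's theorem gives $1-\beta\gg_\epsilon f^{-\epsilon/2n}$.

Put $y_0=\exp(C_\epsilon f^{\epsilon/n})$, with $C_\epsilon$ large. Since $|\Delta_L|\ll f^{\#G}$, the estimate above applies for $x\ge y_0$, and its right-hand side is then $O_\epsilon(x/(\log x)^2)$. By partial summation, the primes in $(y_0,y]$ contribute at most $\kappa\log\log y+O_\epsilon(1)$. The primes up to $y_0$ contribute at most $n\log\log y_0+O(1)=\epsilon\log f+O_\epsilon(1)$.
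\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
Since $A$ is strict, $\gamma=2g/n$. Let $I$ be as in Lemma \ref{lem:ideal}; we may assume that $\|I\|$ is large. Let $\theta=\theta(g)>0$ be the lower bound for $\lambda_p$ in Proposition \ref{prop:local}(2). Choose $p_1=p_1(g)\ge p_0$ so large that $p_1^{\theta/2}$ absorbs the constant in \eqref{eq:local}. Let $\mathcal{S}$ be the set of $p>p_1$ for which $p\nmid f$ and $I_p=(p^r)$ with $r\ge1$.

If $p>p_1$ and $p\notin\mathcal{S}$, then
\[ i_pf_p^{1/2}\ge f_p^{\theta/2n}\,\|I_p\|^{1/\gamma}. \]
Indeed, either both sides equal $1$, or Proposition \ref{prop:local}(2) applies and $f_p\le p^n$. For $p\le p_1$ the same inequality holds up to a constant, by Lemma \ref{lem:small}. If $p\in\mathcal{S}$, then $\|I_p\|^{1/\gamma}=p^{rn}$, and Proposition \ref{prop:local}(3) gives
\[ i_p\ge\|I_p\|^{1/\gamma}\exp\big(-t_p/p-O(1/p^2)\big). \]
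The primes of $\mathcal{S}$ exceeding $\log\|I\|$ have reciprocal sum $O(1)$, since they all divide $\|I\|$. So we may multiply over $p$ and apply Lemma \ref{lem:mertens} with $y=\log\|I\|$. This yields
\[ [K:K(I)]\,f^{1/2}\gg_\epsilon f^{\theta/2n-\epsilon}\,\frac{\|I\|^{1/\gamma}}{(\log\log\|I\|)^{\kappa}}. \]
Take $\epsilon=\theta/4n$. By Proposition \ref{prop:BS} and the saturated case of Proposition \ref{prop:degree},
\[ d\gg\frac{\|I\|^{1/\gamma}}{(\log\log\|I\|)^{\kappa}}. \]
In particular, $\log\log\|I\|\ll\log\log d$. Hence $\#A(F)[\tors]\ll\|I\|\ll(d(\log\log d)^\kappa)^\gamma$.
\end{proof}

The lower bound follows Breuer's argument for elliptic curves \cite{breuer}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Here $A$ is fixed, and constants may depend on it. Choose $p_2\ge\max\{p_0,f\}$ so that the Tate module of $A$ at $p$ is stable under $\OO_E$ for all $p>p_2$. For large $y$, let $N$ be the product of the primes $p\in(p_2,y]$ with $t_p>0$, and let $d_y=[F'(A[N]):\Q]$. The group $K(N\OO_E)$ acts trivially on $A[N]$. So by Proposition \ref{prop:local}(3) and the Chebotarev density theorem,
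\[ d_y\ll[K:K(N\OO_E)]\ll N^n\exp\Big(-\sum_{p\mid N}\frac{t_p}{p}\Big)\ll\frac{N^n}{(\log y)^\kappa}. \]
As $\log N\ll y$, we have $\log\log d_y\ll\log y$. Therefore
\[ \#A[N]=(N^n)^\gamma\gg\big(d_y(\log\log d_y)^\kappa\big)^\gamma. \]
The upper bound shows that $d_y\to\infty$ as $y\to\infty$.
\end{proof}

\section{The upper order of $\Tt_g(d)$:\\ Proof of Theorem \ref{thm:upper}}

In this section $A$ is geometrically simple. Thus $G$ acts transitively on $\Sigma$, which has $2g$ elements, and every $m_\sigma$ is $1$. Recall that $A$ is \emph{nondegenerate} if $n=g+1$, that is, if $Y=Y_1$. For a variety of Weyl type all $2^g$ CM types are conjugate, so that $Y_0=Y=Y_1$.

\begin{prop}\label{prop:rank}
We have $n\ge2+\log_2g$. If $g$ is prime, then $A$ is nondegenerate.
\end{prop}

\begin{proof}
See \cite{ribet} for the first statement and \cite{yanai} for the second.
\end{proof}

We write $X\otimes\Q=X^+\oplus X^-$ for the eigenspaces of $c$. The space $X^+$ is a line on which $G$ acts trivially. All the $\chi_\sigma$ have the same nonzero component in $X^+$, and their components $x_\sigma\in X^-$ satisfy $x_{c\sigma}=-x_\sigma$. Since $X^-$ has no nonzero $G$-invariants, the trace on $X$ has average $1$. Hence
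\begin{equation}\label{eq:kappa}
\kappa(A)=1+\frac1{\#G}\sum_{\tau\in G}\max\{0,\,-1-\tr(\tau\mid X^-)\}.
\end{equation}

\begin{lemma}\label{lem:nondeg}
If $A$ is nondegenerate and $g\ge2$, then $A$ is strict and $\gamma(A)=2g/(g+1)$. If moreover $g\in\{2,3\}$, then $\kappa(A)=1+(g-1)/\#G$.
\end{lemma}

\begin{proof}
Suppose that $W\neq\emptyset$ meets exactly $j$ of the $g$ conjugate pairs. If it contains no full pair, then $\#W=\rank X_W=j$. Otherwise $\rank X_W=j+1$ and $\#W\le2j$. This proves the first claim. The group $G$ acts on $X^-\cong\Q^g$ by signed permutation matrices. For $g\le3$, the only such matrix with trace less than $-1$ is minus the identity, which is the image of $c$. Now apply \eqref{eq:kappa}.
\end{proof}

The structure of degenerate fourfolds is well known (see, e.g., \cite{dodson}). We include a proof of what we need.

\begin{lemma}\label{lem:deg}
Let $A$ be a degenerate simple fourfold. Then $A$ is strict and saturated, $\gamma(A)=2$, and $\kappa(A)\le13/12$. Equality holds for some such $A$.
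\end{lemma}

\begin{proof}
By Proposition \ref{prop:rank} we have $n=4$, and so $A$ is saturated by Lemma \ref{lem:det}. The vectors $x_\sigma$ form four pairs $\pm x_1,\dots,\pm x_4$ spanning the three-dimensional space $X^-$. Up to scaling there is one linear relation among $x_1,\dots,x_4$. By transitivity its coefficients have equal absolute values, so we may assume that $x_1+\dots+x_4=0$.

The eight vectors $x_\sigma$ are then the vertices of a parallelepiped, and $\rank X_W$ is one more than the dimension of the affine span of the vertices in $W$. A line contains at most two vertices and a plane at most four. Hence $A$ is strict, with $\gamma(A)=8/4=2$.

The group $G$ preserves the relation up to sign. So $G=H\times\langle c\rangle$, with $H$ a transitive subgroup of $S_4$ permuting the $x_i$. The cocharacter $\mu$ takes the value $\frac12$ on two of the $x_i$ and $-\frac12$ on the other two. Its conjugates span a space of dimension $4$ exactly when $H$ permutes transitively the three partitions of $\{1,2,3,4\}$ into pairs. Thus $H$ is $A_4$ or $S_4$. The only element of $G$ with trace less than $-1$ on $X^-$ is $c$, and so \eqref{eq:kappa} gives $\kappa(A)=1+2/\#G\le13/12$.

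For equality, let $E$ be the compositum of an imaginary quadratic field $k$ and a totally real quartic field with Galois group $A_4$. Take a CM type with two embeddings above each embedding of $k$. Its conjugates span a space of dimension $4$. They separate the eight embeddings of $E$, so the type is primitive. Here $\#G=24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(1)]
Let $g\in\{2,3\}$. Then $A$ is nondegenerate by Proposition \ref{prop:rank}, strict by Lemma \ref{lem:nondeg}, and saturated by Lemma \ref{lem:det}. Since $\#G\ge2g$, we have $\kappa(A)\le5/4$ when $g=2$, and $\kappa(A)\le4/3$ when $g=3$. Equality holds for the Jacobians of $y^2=x^5+1$ and $y^2=x^7+1$, which are geometrically simple with CM by $\Q(\zeta_5)$ and $\Q(\zeta_7)$. The assertions about $\Tt_2$ and $\Tt_3$ follow from Theorem \ref{thm:sharp}, because $\frac43\cdot\frac54=\frac53$ and $\frac32\cdot\frac43=2$.

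Let $g=4$. If $A$ is nondegenerate, then $\#A(F)[\tors]\ll_\epsilon d^{8/5+\epsilon}$ by Theorem \ref{thm:main}. The assertion about $\Tt_4$ therefore follows from Lemma \ref{lem:deg} and Theorem \ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(2)]
A simple fivefold is nondegenerate, so $\gamma(A)=5/3$, and the upper bound is a case of Theorem \ref{thm:main}.

For the lower bound, we use the fact that the Galois image of an unsaturated variety is a proper subgroup of $T(\F_p)$ for many $p$; compare \cite{ribet,lombardo}. Let $E$ be the compositum of a totally real quintic field and an imaginary quadratic field $k$. Take a CM type with four embeddings above one embedding of $k$ and one above the other. It is not induced from $k$, so it belongs to a simple fivefold $A$, which we fix. Define $\psi\colon Y=Y_1\to\Z$ by adding the coordinates above the first embedding of $k$ and subtracting the rest. Then $\psi(Y_0)=3\Z$, while $\psi$ takes the value $1$ on a CM type of signature $(3,2)$. So $M$ has a quotient of order $3$.

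The ideles $s$ of $F'$ that are units at all finite places and satisfy $\alpha(s)=1$ form an open subgroup. Let $F''/F'$ be the corresponding finite abelian extension. By Proposition \ref{prop:CM},
\[ \rho(\Gal(\Qbar/F''))\subset N_\Phi(\widehat\OO_L^\times). \]
Let $p$ be a large prime that splits completely in $L(\zeta_3)$. Then $K_p$ acts on $A[p]$ through $Y\otimes\F_p^\times$. The reflex norm lands in the image of $Y_0\otimes\F_p^\times$, which has index at least $3$.

Let $N$ be the product of these primes up to $y$, and let $d=[F''(A[N]):\Q]$. Then $d\ll N^6\,3^{-\omega(N)}$, and so
\[ \Tt_5(d)\ge N^{10}\gg\big(d\cdot3^{\omega(N)}\big)^{5/3}. \]
By the Chebotarev density theorem, $\omega(N)\gg\log N/\log\log N\gg\log d/\log\log d$. The upper bound shows that $d\to\infty$ as $y\to\infty$, which completes the proof.
\end{proof}

The table summarizes what is now known for geometrically simple CM abelian varieties of dimension at most $5$. The first row is due to \cite{breuer,CP}.

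\begin{center}
\begin{tabular}{c|c|c|l}
$g$ & $\dim T$ & $\gamma(A)$ & Upper order of $\Tt_g(d)$\\ \midrule
$1$ & $2$ & $1$ & $d\log\log d$\\[.5ex]
$2$ & $3$ & $4/3$ & $d^{4/3}(\log\log d)^{5/3}$\\[.5ex]
$3$ & $4$ & $3/2$ & $d^{3/2}(\log\log d)^{2}$\\[.5ex]
$4$ & $4$ or $5$ & $2$ or $8/5$ & $d^{2}(\log\log d)^{13/6}$\\[.5ex]
$5$ & $6$ & $5/3$ & $d^{5/3+o(1)}$
\end{tabular}
\end{center}

\end{document}
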